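\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the Schur-Erd\H os bound for bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A classical theorem of Schur says that a complete graph whose edges are colored with $m$ colors, without a monochromatic triangle, has $O(m!)$ vertices. Fox, Pach, and Suk reduced this bound to $2^{O(m)}$ for colorings of bounded VC-dimension, and did the same for every fixed forbidden clique. In this note, we give a short proof of their theorem, using only the Sauer-Shelah lemma and a random sample of vertices. It yields an explicit estimate: an $m$-colored complete graph with dual VC-dimension at most $d$ and no monochromatic $K_k$ has at most $(20d)^{(k-2)m}$ vertices.
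\end{abstract}

\section{Introduction}

Graphs that arise in geometry tend to have strong Ramsey properties. For instance, semi-algebraic graphs of bounded complexity contain cliques or independent sets of polynomial size~\cite{APPRS}. Often, the only feature of the geometry that matters is that a family of neighborhoods cuts the vertex set into polynomially many pieces. This feature is captured by the \emph{Vapnik-Chervonenkis dimension}, or VC-dimension~\cite{VC}. Under the assumption that this parameter is bounded, Nguyen, Scott, and Seymour~\cite{NSS} proved the Erd\H os-Hajnal conjecture, and Ge, Wang, Xu, and Zhao~\cite{GWXZ} proved the sunflower conjecture. This note concerns an earlier result of the same kind, due to Fox, Pach, and Suk~\cite{FPS}.
\smallskip

Write $r(k;m)$ for the least $n$ such that a monochromatic $K_k$ appears whenever the edges of $K_n$ are colored with $m$ colors. Schur~\cite{Schur} proved that $r(3;m)=O(m!)$, and the \emph{Schur-Erd\H os problem} asks whether $r(3;m)$ grows only exponentially in $m$; see~\cite{CG}. For unrestricted colorings, the answer is now known to be negative: in 2026, OpenAI showed that $r(3;m)\geq m^{(1/3-o(1))m}$; see~\cite{Steiner}. Fox, Pach, and Suk had obtained a positive answer, first for semi-algebraic colorings of bounded complexity~\cite{FPSsemi}, and then for all colorings of bounded VC-dimension~\cite{FPS}.
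\smallskip

Their theorem is stated in terms of the dual VC-dimension. Let $\mathcal{F}$ be a system of subsets of a finite set $V$. Every subfamily $\mathcal{G}\subseteq\mathcal{F}$ divides $V$ into nonempty \emph{cells}, two points being in the same cell if they belong to exactly the same members of $\mathcal{G}$. The \emph{dual VC-dimension} of $\mathcal{F}$ is the largest $g$ for which some $g$ members of $\mathcal{F}$ divide $V$ into $2^g$ cells. A system of VC-dimension $d$ has dual VC-dimension less than $2^{d+1}$, and vice versa~\cite{Assouad}, so it makes no difference which of the two parameters is assumed to be bounded.

Given a coloring $\chi$ of the edges of the complete graph on $V$ with colors $1,\ldots,m$, we call the sets
$$N_i(v)=\{u\in V\setminus\{v\}:\chi(uv)=i\}\qquad (v\in V,\ i\in[m])$$
its \emph{neighborhoods}. The dual VC-dimension of $\chi$ is that of the system of all its neighborhoods. It does not increase when $\chi$ is restricted to a subset $X\subseteq V$, because $g$ neighborhoods that divide $X$ into $2^g$ cells also divide $V$ into $2^g$ cells. We define $r_d(k;m)$ in the same way as $r(k;m)$, but allow only colorings of dual VC-dimension at most $d$. The main theorem of~\cite{FPS} states that for all $k\geq 3$ and $d\geq 2$, we have $r_d(k;m)\leq 2^{cm}$ with some $c=c(k,d)$. We prove it in the following explicit form, which shows that one can take $c=(k-2)\log(20d)+1$.

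\begin{theorem}\label{main}
For all integers $k\geq 3$ and $d,m\geq 1$, we have
$$r_d(k;m)\leq (20d)^{(k-2)m}+1.$$
\end{theorem}

The proof in~\cite{FPS}, the only earlier one that we know of, derives a partition lemma from Haussler's packing lemma~\cite{Haussler} and applies it repeatedly. The number of colors retained at each vertex falls from $m$ to $\log m$, then to $\log\log m$, and so on, while exceptional vertices and edges are discarded and accounted for in every round. Our proof needs no packing lemma, no iterated reduction of the colors, and no exceptional sets. We direct each edge towards the endpoint that has larger degree in the color of that edge, bound the number of large monochromatic outdegrees by sampling, and count the edges.

Two ingredients have close precedents. The induction on the sum of the forbidden clique sizes, in which one passes to a smaller set in order to gain in several colors at once, is taken from~\cite{FPS}. Observation~\ref{upper} below is a version, for colors, of an entropy estimate of Ge, Wang, Xu, and Zhao~\cite[Lemma 2.3]{GWXZ} for spread families, and they too sum their estimate over all scales to obtain a base linear in $d$. In our setting, many neighborhoods of the same color may contain a given vertex, and together they gain only one step of the induction. The role of the orientation and the sample is to place a typical vertex in neighborhoods of many \emph{different} colors.
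\smallskip

Section~\ref{sec2} contains the whole argument apart from the induction, which is carried out in Section~\ref{pf}. In Section~\ref{remarks}, we note that the base of the exponential has to grow polynomially with $d$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\section{An intersection lemma}\label{sec2}

The only outside result needed for Theorem~\ref{main} is the Sauer-Shelah lemma~\cite{Sauer,Shelah,VC}, in its dual form.

\begin{lemma}\label{sauer}
If a set system on $V$ has dual VC-dimension at most $d$, then any $g$ of its members divide $V$ into at most $\sum_{j=0}^{d}\binom{g}{j}\leq (g+1)^d$ cells.
\end{lemma}

We use it to find neighborhoods of distinct colors with a large intersection. The number of colors plays no role here, and no clique is forbidden.

\begin{lemma}\label{intersection}
Let $d\geq 1$, and let $\chi$ be a coloring of the edges of $K_n$, $n\geq 2$, with dual VC-dimension at most $d$. Then there are a nonempty set of colors $I$ and vertices $v_i$, $i\in I$, such that
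$$\Big|\bigcap_{i\in I}N_i(v_i)\Big|\geq \frac{n}{(20d)^{|I|}}.$$
\end{lemma}

\begin{proof}
Put $C=20d$, and suppose that the statement fails. In particular, every neighborhood has fewer than $n/C$ vertices. Since some neighborhood is nonempty, $n>C\geq 20$.

Direct each edge $xu$, of color $i$ say, from $x$ to $u$ if $|N_i(x)|<|N_i(u)|$, breaking ties arbitrarily. For an integer $a\geq 1$, let $h_a$ be the number of pairs $(x,i)$ such that at least $a$ edges of color $i$ are directed out of $x$. A pair with exactly $b$ such edges is counted by $h_1,\ldots,h_b$, and $b\leq |N_i(x)|<n/C$. Therefore,
\begin{equation}\label{count}
\binom{n}{2}=\sum_{1\leq a\leq n/C}h_a.
\end{equation}

To estimate $h_a$, fix $a$ with $1\leq a\leq n/C$, and put $y=n/a\geq 20$. Sample $\lceil y\rceil$ vertices uniformly and independently. We say that a color $i$ \emph{covers} a vertex $x$ if there is a sampled vertex $u$ with $x\in N_i(u)$ and $|N_i(u)|\geq a$. Let $t(x)$ be the number of colors that cover $x$.

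\begin{observation}\label{upper}
For every outcome of the sampling, $\sum_x t(x)\leq 3dn\log_C y$.
\end{observation}

\begin{proof}
Let $\mathcal{G}$ consist of the neighborhoods $N_i(u)$ of size at least $a$ with $u$ sampled. The neighborhoods of a single vertex are pairwise disjoint, so $|\mathcal{G}|+1\leq y\lceil y\rceil+1\leq y^3$. By Lemma~\ref{sauer}, $\mathcal{G}$ has at most $y^{3d}$ cells. The function $t$ is constant on each of them. A cell on which it equals $t$ lies in $t$ neighborhoods of distinct colors, and hence has at most $n/C^t$ vertices, by our assumption if $t\geq 1$ and trivially if $t=0$. Thus, each cell contributes at most $n$ to $\sum_x C^{t(x)}$. By the inequality of arithmetic and geometric means,
$$C^{\frac1n\sum_x t(x)}\leq\frac1n\sum_x C^{t(x)}\leq y^{3d}.\qedhere$$
\end{proof}

\begin{observation}\label{lower}
The expectation of $\sum_x t(x)$ is at least $h_a/2$.
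\end{observation}

\begin{proof}
Let $(x,i)$ be a pair counted by $h_a$. There are at least $a$ vertices $u$ such that $xu$ has color $i$ and is directed towards $u$. Each of them satisfies $x\in N_i(u)$ and $|N_i(u)|\geq |N_i(x)|\geq a$. So $i$ covers $x$ unless the sample misses all of them, which has probability at most $(1-1/y)^{\lceil y\rceil}\leq 1/e<1/2$.
\end{proof}

Together, the two observations give $h_a\leq 6dn\log_C(n/a)$. Substituting this into (\ref{count}), and using that $\ln(n/z)$ is positive and decreasing for $0<z\leq n/C$, we obtain
$$\binom{n}{2}\leq\frac{6dn}{\ln C}\int_0^{n/C}\ln\frac{n}{z}\,dz=\frac{6d}{C}\Big(1+\frac{1}{\ln C}\Big)n^2<\frac{9}{20}\,n^2,$$
because $C=20d$ and $\ln C>2$. This forces $n<10$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

For the induction, we let the size of the forbidden clique depend on the color. Theorem~\ref{main} is the case $k_1=\cdots=k_m=k$ of the next statement.

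\begin{theorem}\label{gen}
Let $d\geq 1$ and $k_1,\ldots,k_m\geq 2$ be integers. If an $m$-coloring of the edges of $K_n$ has dual VC-dimension at most $d$ and contains no $K_{k_i}$ of color $i$ for any $i\in[m]$, then
$$n\leq (20d)^{\sum_{i=1}^m(k_i-2)}.$$
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\geq 2$, take $I$ and $v_i$ from Lemma~\ref{intersection}, and let $X=\bigcap_{i\in I}N_i(v_i)$. Then $1\leq|X|<n$, and the coloring induced on $X$ has dual VC-dimension at most $d$. For each $i\in I$, the vertex $v_i$ is joined to all of $X$ in color $i$. Hence $k_i\geq 3$, and $X$ contains no $K_{k_i-1}$ of color $i$. Applying the induction hypothesis to $X$, with $k_i$ replaced by $k_i-1$ for all $i\in I$, we get
$$n\leq (20d)^{|I|}\,|X|\leq (20d)^{|I|}\,(20d)^{\sum_{i=1}^m(k_i-2)-|I|},$$
as required.
\end{proof}

\section{Concluding remarks}\label{remarks}

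Fox, Pach, and Suk~\cite{FPS} observed that $r_2(3;m)>2^m$, so exponential growth in $m$ cannot be avoided. For large $d$, the standard product construction shows that the base cannot be smaller than a power of $d$.

\begin{observation}\label{product}
If $b,\ell\geq 1$ and $d\geq\log r(3;b)$, then $r_d(3;b\ell)>(r(3;b)-1)^{\ell}$.
\end{observation}

\begin{proof}
Let $p=r(3;b)-1$, and let $\chi$ be a $b$-coloring of the pairs of $[p]$ with no monochromatic triangle. For distinct $x,y\in[p]^{\ell}$, give $xy$ the color $(j,\chi(x_jy_j))$, where $j$ is the first coordinate in which $x$ and $y$ differ. This coloring has no monochromatic triangle either. Each of its neighborhoods has the form $\{w\}\times A\times[p]^{\ell-j}$, with $A\subseteq[p]$ and a prefix $w\in[p]^{j-1}$. Two neighborhoods with different prefixes are disjoint or nested. Hence, if $g$ neighborhoods form $2^g$ cells, then they all have the same prefix. In that case they form at most $p+1$ cells, so $g\leq\log(p+1)\leq d$.
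\end{proof}

By Schur's bound, $b=\lfloor d/\log d\rfloor$ satisfies the hypothesis when $d$ is large. The estimate $r(3;b)\geq b^{(1/3-o(1))b}$ quoted in the introduction and Theorem~\ref{main} now give
$$d^{1/3-o(1)}\leq\liminf_{m\to\infty}r_d(3;m)^{1/m}\leq\limsup_{m\to\infty}r_d(3;m)^{1/m}\leq 20d,$$
where the $o(1)$ term tends to zero as $d\to\infty$. Thus, for triangles and large $d$, the best constant $c(3,d)$ in the theorem of Fox, Pach, and Suk is $\Theta(\log d)$.

Every coloring of $K_n$ has dual VC-dimension at most $\log n$, and $\log r(3;m)=O(m\log m)$. A positive answer to the following question would therefore improve Schur's bound to $r(3;m)\leq m^{(1-\varepsilon+o(1))m}$.

\begin{problem}
Are there constants $K,\varepsilon>0$ such that $r_d(3;m)\leq (Kd^{1-\varepsilon})^m$ for all $d$ and $m$?
\end{problem}

\end{document}
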